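\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Dih}{\operatorname{Dih}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\one}{\mathbf 1}

\title{Sharp Girth Bounds Without Complexity Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming $P^{\#P}\neq NP$, Freedman proved that some link diagrams cannot be
reduced to logarithmic girth by a polynomially bounded sequence of
$\pm\frac1{4r}$-surgeries on unknots. He conjectured that the bound on the
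sequence is unnecessary. We prove this conjecture with no complexity assumption
and replace the logarithm by a square root, which is the optimal order. The girth
of our examples cannot be lowered at all. When $r$ is not a power of two the
examples are knots, and they also withstand mutation.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Freedman}, Freedman proposed using separation conjectures from
complexity theory as axioms. His test case, Theorem A of that paper, concerns a
twisting operation on links which preserves a value of the Jones polynomial. If
twisting could quickly make every diagram very thin, that value would be too easy
to compute. He conjectured that some diagrams cannot be made very thin even
slowly, and noted that complexity axioms do not seem to reach this statement.
Cui, Freedman and Wang \cite{CFW} later admitted more general surgeries and, from
axioms about quantum computation, obtained further bounds on girth and crossing
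number. Alagic and Lo \cite{AL} proved an analogue for Heegaard splittings. Each
of these results assumes an unproved separation and limits the length of the
simplification. We know of no earlier unconditional version.

Here we remove the axiom and the limit on length, for the larger class of
surgeries, and we find the least girth in the class of each example exactly. For
links with many components this turns out to be elementary, since linking numbers
modulo $2$ suffice. Most of the paper is therefore about knots. For these we show
that in every diagram of every equivalent knot, any two nonzero Fox colorings are
nonzero at a common crossing. A diagram with many colorings and this property must
be wide.

The closest earlier technique is that of D\c{a}bkowski and Przytycki \cite{DP}.
They used Burnside quotients of link groups to show that the torus link $T(5,10)$
cannot be trivialized by $3$-moves, nor $T(3,6)$ by rational $p/q$-moves for a
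prime $p\ge5$. Our knots are $p$-move equivalent to $T(n,2n)$, and our obstruction
is a relative of theirs. The new point is that it restricts \emph{where} in a
diagram the colorings can be nonzero. For a single isotopy class, lower bounds of
the kind we want were already known: see Thompson's computation of the girth of
torus knots, recorded in \cite{Freedman}, the work on tree-width in
\cite{dMPSS,LdM}, and the use of cup products in \cite{FH}.

\section{Theorem B}

We use the notation of \cite{Freedman}. The \emph{girth} $g(D)$ of a link diagram
$D$ in the $xz$-plane is the largest number of points in which a horizontal line
meets it. The \emph{complexity} $c(D)$ is half the total number of crossings,
local maxima and local minima. Diagrams are in Morse position, with these events at
distinct heights. (Simultaneous events can be separated, maxima first, without
raising the girth.) We write $\tw(D)$ for the tree-width of the $4$-valent graph
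whose vertices are the crossings of $D$.

Freedman's relation $\sim_r$ is generated by $\pm\frac1{4r}$-surgeries on unknots
in the link complement. His Theorem A assumes $P^{\#P}\ne NP$ and states the
following. Given $r\ge5$ with $r\neq6$, constants $b,b'>0$ and a polynomial, there
is a diagram $D$ such that
\begin{equation}\label{eq:freedman}
g(D')>b\log c(D)+b'
\end{equation}
for each $D'\sim_r D$ whose distance from $D$, a weighted count of moves, is at
most that polynomial in $c(D)$. His conjecture asks for \eqref{eq:freedman} for
all $D'\sim_r D$.

We allow more moves. Let $L$ be a link in a closed oriented $3$-manifold $M$, and
let $U\subset M\setminus L$ be any knot, with meridian $\mu$ and a longitude
$\lambda$. An \emph{$m$-surgery} on $(M,L)$ is a Dehn surgery on $U$ whose new
meridian is $\mu^k\lambda^l$ with $m\mid l$. Such surgeries descend from Fox's
congruence of knots \cite{Fox} and were studied in \cite{Lackenby,Gilmer}. Let
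$\approx_m$ be the equivalence relation generated by $m$-surgeries and
homeomorphisms of pairs. We apply it to diagrams of links in $S^3$, but the
intermediate manifolds are arbitrary. Both $\sim_r$ and the relation of \cite{CFW}
imply $\approx_{4r}$.

Write $\Delta^2=(\sigma_1\cdots\sigma_{n-1})^n$ for the full twist on $n$ strands.
We draw the closure of an $n$-strand braid in the usual way, with $n$ maxima, $n$
minima and girth $2n$.

\begin{theoremB}
Let $m$ be a positive even integer, and let $D$ be one of the following closed
braid diagrams on $n$ strands:
\begin{enumerate}
\item the link $T_n$, the closure of $\Delta^2$, where $n\ge2$;
\item the knot $K_{n,p}$, the closure of
$\Delta^4\sigma_1^p\sigma_2^p\cdots\sigma_{n-1}^p$, where $n\ge5$ is odd and $p$
is an odd prime dividing $m$.
\end{enumerate}
Then every diagram $D'\approx_m D$ satisfies
\[
g(D')\ \ge\ g(D)=2n \qquad\text{and}\qquad \tw(D')\ \ge\ \frac n2-1 .
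\]
\end{theoremB}

Counting gives $c(T_n)=n(n+1)/2$ and $c(K_{n,p})=n^2+p(n-1)/2$. So the two cases
of the theorem yield, respectively,
\[
g(D')\ge\sqrt{8c(D)+1}-1 \qquad\text{and}\qquad g(D')>2\sqrt{c(D)}-\frac p2 .
\]
Taking $m=4r$ and $n$ large proves Freedman's conjecture for every $r$, and proves
it with knots whenever $r$ is not a power of two.

The knots resist other moves as well. A \emph{rational $p/q$-move} replaces a
trivial two-string tangle by the rational tangle of slope $p/q$, or the reverse.

\begin{theoremC}
In case \textup{(2)}, the conclusion of Theorem B still holds if $m$-surgeries are
interspersed with Conway mutations and rational $p/q$-moves of links in $S^3$,
where $q$ is any integer prime to $p$.
\end{theoremC}

The square root cannot be improved, because isotopy alone achieves it. This is a
known consequence of planar separator theorems (compare \cite{ENSS}). We include
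the short argument.

\begin{claim}
A link having a diagram $D$ with $N$ crossings has a diagram of girth at most
$62\sqrt N+4$, hence at most $88\sqrt{c(D)}+4$.
\end{claim}

\begin{proof}
By \cite{LT}, the vertices of a planar graph with $N$ vertices split into sets
$A,S,B$ with $|A|,|B|\le 2N/3$, $|S|\le\sqrt{8N}$ and no edge from $A$ to $B$.
List the crossings of $D$ in the order $A,S,B$, ordering $A$ and $B$ recursively.
The number of edges spanning any gap in the list is at most
$4\sqrt{8N}\sum_{j\ge0}(2/3)^{j/2}\le62\sqrt N$. Now regard the plane of $D$ as
horizontal. Lift the two strands of the $i$th crossing to heights $i$ and
$i+\frac12$, and lift each edge monotonically. Put any crossingless circles at
separate heights of their own. A generic horizontal plane meets the resulting link
in at most $62\sqrt N+4$ points. Project generically to a vertical plane.
\end{proof}

Combining the Claim with Theorem B, every $D'\approx_m D$ has at least
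$\bigl((n-2)/31\bigr)^2$ crossings. Thus for fixed $m$ and large $n$ the crossing
number cannot drop by more than a constant factor. The bounds on crossing number
in \cite{CFW} are conditional and only linear in $g(D)$. That paper also shows,
conditionally, that an equivalent \emph{closed braid} may have to be wider than the
given diagram by any multiple of a logarithm. This needs no axiom either: a
vertical stack of $N$ Hopf links has girth $4$ and $2N$ crossings, while its $2N$
components require $2N$ strands.

\section{A Reminder on Colorings and Surgery}

Let $p$ be a prime, possibly $2$, and let $\F=\Z/p$. A \emph{coloring} of $D$
labels its arcs by elements of $\F$ so that, at each crossing, the two under-arcs
add up to twice the over-arc. The colorings form a vector space $\Col_p(D)$, which
contains the constant coloring $\one$. The \emph{support} of a coloring is the set
of crossings at which its three labels are not all zero. For $p=2$ a coloring is
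just a function on the set of components of the link.

On $\F^k$ consider the alternating form
\[
\Omega(\alpha,\beta)=\sum_{i<j}(-1)^{i+j}(\alpha_i\beta_j-\alpha_j\beta_i).
\]
The next lemma is a version of the observation of Dymara, Januszkiewicz and
Przytycki that tangles give Lagrangian spaces of colorings; see
\cite[Theorem 2.2]{Przytycki}.

\begin{lemma}\label{lem:form}
The radical of $\Omega$ is zero for $k$ even and consists of the constant vectors
for $k$ odd. If a generic horizontal line meets $D$ in $k$ points, then the image
of the restriction map $\Col_p(D)\to\F^k$ has dimension at most $k/2$.
\end{lemma}

\begin{proof}
A vector $\alpha$ is in the radical exactly when
\[
\sum_{i<j}(-1)^i\alpha_i-\sum_{i>j}(-1)^i\alpha_i=0\qquad(1\le j\le k).
\]
The differences of consecutive equations say that $\alpha$ is constant. For a
nonzero constant, the equation with $j=1$ holds exactly when $k$ is odd.

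Restrict two colorings $\alpha,\beta$ to a rising horizontal line, numbering its
points from left to right. Positions $i$ and $i+1$ enter $\Omega(\alpha,\beta)$
only through $\alpha_i-\alpha_{i+1}$, $\beta_i-\beta_{i+1}$ and
$\alpha_i\beta_{i+1}-\alpha_{i+1}\beta_i$. A crossing acts on these positions by
$(x,y)\mapsto(y,2y-x)$ or its inverse, which preserves all three quantities. At a
maximum or minimum all three vanish, and the remaining positions keep their
parities. So $\Omega(\alpha,\beta)$ does not depend on the height, and it is zero
below the diagram. The image of restriction is therefore isotropic, and $k$ is
even.
\end{proof}

For a group $\pi$, let $\pi^m$ be the subgroup generated by all $m$th powers. We
need one standard fact about surgery (compare \cite{DP,Gilmer}).

\begin{lemma}\label{lem:surgery}
Let $\pi=\pi_1(M\setminus L)$. An $m$-surgery preserves the group $\pi/\pi^m$,
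together with the conjugacy classes of the meridians and longitudes of $L$.
\end{lemma}

\begin{proof}
Let $H=\pi_1(M\setminus(L\cup U))$. The groups before and after surgery are the
quotients of $H/H^m$ by the normal closures of $\mu$ and of $\mu^k\lambda^l$. In
$H/H^m$ we have $\lambda^l=1$. Also $k$ is prime to $l$, hence to $m$, so $\mu^k$
and $\mu$ generate the same subgroup. The meridians and longitudes of $L$ can be
taken disjoint from the surgery.
\end{proof}

\section{Intersecting Colorings Imply Theorem B}

Borrowing a word from coding theory \cite{CL}, call $\Col_p(D)$
\emph{intersecting} if the supports of any two nonzero colorings, equal or not,
have a crossing in common. The following lemma adapts two familiar devices, the
past and future subcodes of a linear code \cite{Forney} and the brambles of a
graph \cite{ST}.

\begin{lemma}\label{lem:wide}
If $\Col_p(D)$ is intersecting and has dimension $n$, then $g(D)\ge2n$ and
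$\tw(D)\ge n/2-1$.
\end{lemma}

\begin{proof}
Choose generic heights $z_0<\dots<z_N$, with $z_0$ below $D$, $z_N$ above $D$, and
one event between each consecutive pair. Let $C_i^-$ be the space of colorings
vanishing at all heights $\ge z_i$, and $C_i^+$ the space of those vanishing at
all heights $\le z_i$. A coloring which vanishes on the line $z=z_i$ is the sum of
its part below and its part above. So the kernel of restriction to that line is
$C_i^-\oplus C_i^+$.

We have $C_0^-=0$ and $C_N^-\ne0$. Let $i$ be the last index with $C_i^-=0$, and
take a nonzero $\alpha\in C_{i+1}^-$. Its support is disjoint from that of every
element of $C_{i+1}^+$, so $C_{i+1}^+=0$. If the event between $z_i$ and $z_{i+1}$
were a crossing or a minimum, then $\alpha$, being zero on the upper line, would be
zero on the whole strip and would lie in $C_i^-$. So the event is a maximum. But
then any coloring which is zero on the lower line is zero on the strip, and
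$C_i^+=C_{i+1}^+=0$. Restriction to the line $z=z_i$ is thus injective. By Lemma
\ref{lem:form} that line meets $D$ in at least $2n$ points.

For tree-width, note first that the support of a nonzero coloring $\alpha$ is
connected in the graph of $D$. Otherwise it splits into nonempty sets $X$ and $Y$
with no edge between them. Keeping $\alpha$ on the edges incident to $X$ and
putting zero elsewhere gives a coloring with support $X$. The same construction
for $Y$ then contradicts the hypothesis.

Now take any tree decomposition. The bags meeting a given support form a subtree,
and these subtrees meet pairwise. By the Helly property of subtrees, some bag $B$
meets the support of every nonzero coloring. Vanishing at one crossing imposes at
most two linear conditions, so $2|B|\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem B, case \textup{(1)}]
Let $D'\approx_m T_n$. Then $D'\approx_2T_n$, and $D'$ has $n$ components. For a
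link in $S^3$, the linking number modulo $2$ of components $i\ne j$ is the
coefficient of the $j$th meridian in an $i$th longitude, computed in
$\pi/\pi^2=H_1(S^3\setminus L;\Z/2)$. By Lemma \ref{lem:surgery}, all linking
numbers of $D'$ are odd, as they are for $T_n$. So every two components of $D'$
cross. Since $n\ge2$, the $n$-dimensional space $\Col_2(D')$ is intersecting, and
Lemma \ref{lem:wide} applies.
\end{proof}

From now on $p$ is odd. For a knot we need a substitute for linking numbers,
something which forces two colorings to meet and which survives surgery. It comes
from one finite group.

For $u,v\in\F^3$ put
\[
[u,v]=u_1v_2-u_2v_1,\qquad f(u,v)=(u_3-v_3)[u,v].
\]
Let $Q=\F^3\times\F$. For $x=(v,t)\in Q$ define $S_x\colon Q\to Q$ by
\[
S_x(u,s)=\bigl(2v-u,\ 2t-s+f(u,v)\bigr),
\]
and let $G$ be the group generated by the maps $S_x$. This makes $Q$ a twisted
quandle extension in the sense of \cite{CES}. For $p=3$ it is the classical Hall
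triple system on $81$ points.

\begin{lemma}\label{lem:group}
The map $x\mapsto S_x$ is a bijection from $Q$ to the set of involutions of $G$,
and $hS_xh^{-1}=S_{h(x)}$ for all $h\in G$. The group $G$ has a subgroup of index
two which has exponent $p$ and order at most $p^7$, and which contains the product
of any two involutions. In particular $h^{2p}=1$ for all $h\in G$.
\end{lemma}

\begin{proof}
Since $f(2v-u,v)=f(u,v)$, each $S_x$ is an involution. Since $S_x(0,0)=2x$, these
involutions are distinct. The identity $S_zS_y=S_{S_z(y)}S_z$ reduces to
\[
f(2v-u,w)-f(u,v)=2f(v,w)-f(u,w)+f(2w-u,2w-v).
\]
This holds because both sides expand to
\[
(v_3-u_3)[u,v]+(2v_3-u_3-w_3)\bigl(2[v,w]-[u,w]\bigr).
\]
The conjugation formula follows.

Let $G_0$ be the set of $p^7$ maps
\[
T(u,s)=\bigl(u+w,\ s+\tfrac12u_3[u,w]+\eta(u)\bigr),
\qquad w\in\F^3,\quad \eta\colon\F^3\to\F\ \text{affine}.
\]
Under composition both the vectors $w$ and the quadratic terms add, so $G_0$ is a
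group. It is normalized by $-\mathrm{id}_Q$, which it does not contain. We have
$S_{(v,t)}=-T$ for $w=-2v$ and $\eta(u)=v_3[u,v]-2t$. Hence $G\cap G_0$ has index
two in $G$ and contains every product $S_xS_y$. For any $T\in G_0$,
\[
T^p(u,s)=\Bigl(u,\ s+\sum_{j\in\F}\bigl(\tfrac12(u_3+jw_3)[u,w]+\eta(u+jw)\bigr)\Bigr)
=(u,s),
\]
because the summand is affine in $j$ and $p$ is odd. Finally, $|G|$ is twice an odd
number, so all involutions of $G$ are conjugate by Sylow's theorem. Each is
therefore some $S_x$.
\end{proof}

Let $\Dih_k$ be the group of maps $u\mapsto\pm u+w$ of $\F^k$. Its involutions are
the reflections $u\mapsto2v-u$. Forgetting the last coordinate gives surjections
\[
G\longrightarrow\Dih_3\longrightarrow\Dih_2 .
\]
Call a homomorphism from $\pi_1(M\setminus L)$ to $G$ or to $\Dih_k$
\emph{admissible} if it sends every meridian of $L$ to an involution. For a link in
$S^3$ with diagram $D$, the Wirtinger presentation gives the following dictionary.
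\begin{itemize}
\item Admissible homomorphisms to $\Dih_k$ are $k$-tuples of colorings of $D$.
\item The homomorphism $(\alpha,\beta)$ is onto $\Dih_2$ exactly when its labels do
not lie on an affine line, that is, when $\one,\alpha,\beta$ are linearly
independent.
\item Admissible homomorphisms to $G$ are labelings of the arcs by points of $Q$
such that, at a crossing with over-arc labeled $x$, the map $S_x$ exchanges the
labels of the under-arcs.
\end{itemize}

\begin{definition}
The pair $(M,L)$ is \emph{$n$-rigid} if
\begin{itemize}
\item[(R1)] there are exactly $p^n$ admissible homomorphisms to $\Dih_1$, and
\item[(R2)] every admissible surjection to $\Dih_2$ has an admissible lift to
$\Dih_3$ which itself has no admissible lift to $G$.
\end{itemize}
\end{definition}

All the groups in this definition have exponent dividing $2p$. By Lemma
\ref{lem:surgery}, \emph{$n$-rigidity is invariant under $\approx_m$ whenever
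$2p\mid m$.} The next lemma converts this invariant condition into a statement
about diagrams.

\begin{lemma}\label{lem:intersect}
If $D$ is any diagram of an $n$-rigid link in $S^3$ and $n\ge3$, then $\Col_p(D)$
has dimension $n$ and is intersecting.
\end{lemma}

\begin{proof}
The dimension is $n$ by (R1). Suppose $\alpha$ and $\beta$ have disjoint supports,
and let $\gamma$ be any coloring. At each crossing one of $\alpha,\beta$ vanishes,
so $[u,v]=0$ for any two labels $u,v$ of $(\alpha,\beta,\gamma)$ there. Hence
$S_{(v,0)}(u,0)=(2v-u,0)$, and appending a fourth coordinate $0$ to every label
lifts $(\alpha,\beta,\gamma)$ admissibly to $G$. By (R2),
\begin{equation}\label{eq:dependent}
\text{if $\alpha,\beta$ have disjoint supports, then $\one,\alpha,\beta$ are
linearly dependent.}
\end{equation}

It follows that $D$ is connected as a subset of the plane. For suppose
$D=D_1\sqcup D_2$. Since $n\ge3$, one part, say $D_1$, has a nonconstant coloring.
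Extend it by zero to get $\alpha$, and let $\beta$ be $0$ on $D_1$ and $1$ on
$D_2$. This pair violates \eqref{eq:dependent}. As $n>1$, the connected diagram $D$
is not a crossingless circle, so all its edges end at crossings.

Now suppose $\alpha,\beta$ are nonzero with disjoint supports. An edge on which
$\alpha\ne0$ is then never equal or adjacent to one on which $\beta\ne0$. In
particular $\alpha$ and $\beta$ are independent. By \eqref{eq:dependent}, $\one$ is
a combination of $\alpha$ and $\beta$, so every edge is of one of the two kinds.
Both kinds occur, contradicting connectedness.
\end{proof}

It remains to compute.

\begin{lemma}\label{lem:rigid}
For odd $n\ge5$, the knot $K_{n,p}$ is $n$-rigid.
\end{lemma}

\begin{proof}
The permutation of the braid is an $n$-cycle because $p$ is odd, so $K_{n,p}$ is
indeed a knot. Admissible homomorphisms from the group of a closed braid correspond
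to $n$-tuples of involutions $(\rho_1,\dots,\rho_n)$ fixed by Artin's action of the
braid, in which $\sigma_i$ replaces $(\rho_i,\rho_{i+1})$ by
$(\rho_{i+1},\rho_{i+1}\rho_i\rho_{i+1})$. In $G$ and in $\Dih_k$ we have
$(\rho_{i+1}\rho_i)^p=1$, so $\sigma_i^p$ acts trivially. The full twist conjugates
all entries simultaneously by $h=\rho_n\cdots\rho_1$ or its inverse. So a tuple
defines a homomorphism for $K_{n,p}$ exactly when $h^2$ commutes with every
$\rho_i$.

In $\Dih_k$ the element $h$ is a reflection, as $n$ is odd, so this condition
always holds. Thus the space of colorings is $\F^n$, which proves (R1).

Let $V=\{\alpha\in\F^n:\sum_i(-1)^i\alpha_i=0\}$. Since $n$ is odd, $V$ is a
complement to the constants, and $\Omega$ is nondegenerate on $V$ by Lemma
\ref{lem:form}. Adding constants to $\alpha,\beta,\gamma$ conjugates
$(\alpha,\beta,\gamma)$ by a translation in $\Dih_3$, which does not affect whether
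it lifts to $G$. So to prove (R2) it suffices, given independent
$\alpha,\beta\in V$, to find $\gamma\in V$ such that $(\alpha,\beta,\gamma)$ has no
admissible lift.

For $\gamma\in V$ put $v_j=(\alpha_j,\beta_j,\gamma_j)\in\F^3$. A candidate lift
has $\rho_j=S_{x_j}$ with $x_j=(v_j,t_j)$. Set $y_j=(-1)^jv_j$ and
$Y_j=y_1+\dots+y_j$, so that $Y_0=Y_n=0$. Since $f$ is homogeneous of degree three,
induction on $j$ gives
\[
(-1)^j\rho_j\cdots\rho_1(u,s)=
\Bigl(u+2Y_j,\ s+\sum_{i\le j}
\bigl(2(-1)^it_i+(u+2Y_{i-1}+y_i)_3\,[u+2Y_{i-1},y_i]\bigr)\Bigr).
\]
Take $j=n$. The part of the sum which is quadratic in $u$ is $u_3[u,Y_n]=0$. The
part which is linear in $u$ is
\[
\ell(u)=2u_3\sum_i[Y_{i-1},y_i]+\sum_i(2Y_{i-1}+y_i)_3\,[u,y_i].
\]
The first of these sums is $\Omega(\alpha,\beta)$. In the second, $Y_n=0$ gives
$2Y_{i-1}+y_i=\sum_{k<i}y_k-\sum_{k>i}y_k$. Therefore
\[
\ell(u)=\Omega(\gamma,\beta)\,u_1-\Omega(\gamma,\alpha)\,u_2
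+2\,\Omega(\alpha,\beta)\,u_3 .
\]
We have shown that $h(u,s)=(-u,\,-s-\ell(u)-e)$ for some constant $e$. Hence
\[
h^2(u,s)=(u,\ s+2\ell(u)),
\]
whatever the $t_j$ are. By Lemma \ref{lem:group}, $h^2$ commutes with $\rho_j$
exactly when it fixes $x_j$, that is, when $\ell(v_j)=0$. So
$(\alpha,\beta,\gamma)$ lifts admissibly if and only if
\begin{equation}\label{eq:obstruction}
\Omega(\gamma,\beta)\,\alpha-\Omega(\gamma,\alpha)\,\beta
+2\,\Omega(\alpha,\beta)\,\gamma=0\qquad\text{in }\F^n .
\end{equation}
If $\Omega(\alpha,\beta)\ne0$, choose $\gamma\in V$ outside the span of $\alpha$
and $\beta$, which is possible since $\dim V\ge4$. If $\Omega(\alpha,\beta)=0$,
choose $\gamma\in V$ with $\Omega(\gamma,\beta)\ne0$, which is possible by
nondegeneracy. In both cases \eqref{eq:obstruction} fails.
\end{proof}

\begin{proof}[Proof of Theorem B, case \textup{(2)}]
Here $2p\mid m$. By Lemma \ref{lem:rigid} and the invariance of rigidity, every
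$D'\approx_m K_{n,p}$ represents an $n$-rigid knot. Apply Lemmas
\ref{lem:intersect} and \ref{lem:wide} to $D'$.
\end{proof}

\begin{proof}[Proof of Theorem C]
For a link $L\subset S^3$, let $\Pi$ be the fundamental group of its double
branched cover. The group $\Pi/\Pi^p$ is preserved by rational $p/q$-moves
\cite[Theorem 1.6]{DP}. It is also preserved by mutation, which does not change the
double branched cover \cite{Viro}. So it is enough to show that $\Pi/\Pi^p$
determines whether $L$ is $n$-rigid; Lemmas \ref{lem:intersect} and \ref{lem:wide}
then apply as before.

The quotient of $\pi_1(S^3\setminus L)$ by the squares of the meridians is
$\Pi\rtimes\langle\tau\rangle$, where $\tau$ is a meridian and $\Pi$ consists of
the even words in meridians. Let $P$ be the quotient of $\Pi$ by the intersection
of the kernels of all homomorphisms to groups of exponent $p$ and order at most
$p^7$. This is a finite $p$-group which depends only on $\Pi/\Pi^p$. The
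intersection is characteristic, so we may form $E=P\rtimes\langle\tau\rangle$. By
Lemma \ref{lem:group}, every admissible homomorphism to $G$, or to $\Dih_k$ with
$k\le3$, factors through $E$. The meridians are involutions in $E$, and all
involutions of $E$ are conjugate. Admissible homomorphisms are thus exactly the
homomorphisms from $E$ which send involutions to involutions. So rigidity depends
only on the isomorphism type of $E$.

Finally, $P$ determines $E$. This is clear if $P=1$. Otherwise, $P$ is generated by
the elements $\tau\mu$ with $\mu$ a meridian, and $\tau$ inverts each of these. So
$\tau$ acts as $-1$ on the Frattini quotient of $P$. The automorphisms of a finite
$p$-group which act trivially on its Frattini quotient form a $p$-group. Hence
those acting as $\pm1$ form a group whose order is twice a power of $p$, and all
involutions in it are conjugate. The action of $\tau$ is therefore unique up to
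conjugacy in $\operatorname{Aut}(P)$.
\end{proof}

\section{Conclusion}

For every $r$, the largest girth that can be forced on the whole $\sim_r$-class of
a diagram of complexity at most $c$ has order $\sqrt c$. The same is true among
knots when $r$ has an odd prime factor. We have not settled the question for knots
when $r$ is a power of two. Finite quotients of $\pi/\pi^{4r}$ cannot help there,
because a finite $2$-group which is normally generated by one element is cyclic.
That case of Freedman's example may still be a place where a complexity axiom says
more than topology can at present.

\end{document}
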